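\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\title{A short existence proof for immersed spheres minimizing curvature functionals in compact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwert, Mondino and Schygulla showed that in a compact $3$-manifold of positive sectional
curvature, the $L^2$ integral of the second fundamental form attains its infimum among smooth
immersed $2$-spheres. We give a short proof of this theorem and of its companion for
$\int \frac14|H|^2+1$. The main step is an elementary estimate showing that, in suitable
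conformal parametrizations, a minimizing sequence has uniformly bounded conformal factors on
the whole sphere. Neither branch points nor bubbles have to be considered.
\end{abstract}

\begin{center}
{\bf AMS subject classification:} 53C42, 49Q10, 58E30, 35J60
\end{center}

\section{Introduction}

Let $(M,h)$ be a compact Riemannian $3$-manifold without boundary, and let $[\Sp^2,M]$ be the
set of smooth immersions $f:\Sp^2\to M$. We write $g=f^*h$ for the induced metric, $A$ for the
second fundamental form and $H=\operatorname{tr}_gA$ for the mean curvature vector, and we put
\[
E(f)=\frac12\int_{\Sp^2}|A|^2\,d\mu_g .
\]
If $K^M_f$ is the sectional curvature of $M$ on the tangent planes of $f$, the Gau{\ss}
curvature of $g$ satisfies
\begin{equation}\label{eq:gauss}
K_g=K^M_f+\frac12\big(|H|^2-|A|^2\big)\le K^M_f+\frac14|H|^2 .
\end{equation}
By the Gau{\ss}--Bonnet theorem it follows that
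\begin{equation}\label{eq:GB}
E(f)=\int_{\Sp^2}\Big(\frac12|H|^2+K^M_f\Big)\,d\mu_g-4\pi .
\end{equation}
The purpose of this paper is a short proof of the following result of Kuwert, Mondino and
Schygulla \cite{KMS}.

\begin{thm}\label{thm:E}
If the compact Riemannian $3$-manifold $M$ has sectional curvature $K^M>0$, then $E$ attains
its infimum on $[\Sp^2,M]$.
\end{thm}

The proof in \cite{KMS} follows Simon \cite{Si}. It constructs a limit measure, describes it by
graphical decomposition, excludes curvature concentration by a separate topological argument,
and recovers a parametrization from a further compactness theorem. A second approach to such
problems uses conformal parametrizations. It rests on the estimates of
M\"uller--\v{S}ver\'ak \cite{MS} and H\'elein \cite{He}; see also \cite{KL,KS}. In Riemannian
manifolds it was developed by Chen--Li \cite{CL} and Mondino--Rivi\`ere \cite{MR1,MR2}, whose
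limits are bubble trees of weak branched immersions. In particular, under area bounds,
\cite{MR2} gives a possibly branched minimizer of $E$ in any codimension. Its smoothness away
from the branch points comes from the conservation laws of Rivi\`ere \cite{Ri}; see \cite{LMR}
for a recent account of that method.

We also use conformal parametrizations, but we bound the conformal factor globally before
taking any limit. Two observations make this possible. The total curvature of an immersed disc
lies in $4\pi\Z$, up to an error which is quadratic in the length of the Gau{\ss} lift of its
boundary. On the other hand, the negative part of $K_g$ has integral less than $4\pi$ along a
minimizing sequence. So the total curvature of a growing spherical cap passes from $0$ to $4\pi$
essentially once, and one integration gives the bound. The rest of the proof takes place in
fixed coordinate discs and needs only linear estimates for the Laplacian. We do not use
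varifolds, graphical decomposition, moving frame estimates, bubble trees or conservation laws.
The classical facts that we quote are stated in the Appendix.

Several ideas are borrowed. Quantization of total curvature by the degree of the Gau{\ss} map
is used in \cite{Wh,MS}, and it is how branch points are excluded in \cite{KMS}. Estimating
circle averages through an isoperimetric inequality is the method of Topping's proof of
Wente's inequality \cite{To}. For nearly umbilical spheres in $\R^3$, a global bound for the
conformal factor after a M\"obius normalization is due to De Lellis--M\"uller \cite{DM}.
Replacing a disc by an extension of its boundary data and then filling the hole is Simon's
argument \cite{Si}, which we carry out on the parametrization. The global estimate in
Proposition \ref{pro:factor} appears to be new.

The paper is arranged as follows. Section 2 contains the global estimates. In Section 3 we pass
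to the limit, prove regularity and deduce Theorem \ref{thm:E}. In Section 4 the same argument
gives the second theorem of \cite{KMS}, where $R^M$ denotes the scalar curvature.

\begin{thm}\label{thm:W1}
If the compact Riemannian $3$-manifold $M$ satisfies $K^M\le2$, and $R^M(\overline x)>6$ at some
point $\overline x$, then
\[
W_1(f)=\int_{\Sp^2}\Big(\frac14|H|^2+1\Big)\,d\mu_g
\]
attains its infimum on $[\Sp^2,M]$.
\end{thm}

It is remarked in \cite{KMS} that the proof given there also applies to $E$ if one only knows
$\inf E<4\pi$ and an area bound along a minimizing sequence. We do not reprove that remark,
since we use the curvature hypotheses to control the negative part of $K_g$ as well as the area.

\section{Global bounds for the conformal factor}

To treat both theorems together, fix a smooth function $\Psi$ on the bundle of $2$-planes in
$TM$, let $\Psi_f$ be its value on the tangent planes of $f$, and define
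\[
F(f)=\int_{\Sp^2}\Big(\frac14|H|^2+\Psi_f\Big)\,d\mu_g,\qquad m=\inf_{[\Sp^2,M]}F .
\]
For $\Psi=\frac12K^M$ we have $E=2F-4\pi$ by \eqref{eq:GB}, and for $\Psi=1$ we have $F=W_1$.
Under the hypotheses of the respective theorem, both choices satisfy
\begin{equation}\label{eq:Psi}
\Psi>0\quad\text{and}\quad K^M\le2\Psi .
\end{equation}
We write $a^\pm=\max\{\pm a,0\}$.

\begin{lem}\label{lem:basic}
Assume \eqref{eq:Psi}, and let $f\in[\Sp^2,M]$ satisfy $F(f)\le4\pi-\delta$ with $\delta>0$. Then
\[
\frac{\delta}{\max\Psi}\le\mu_g(\Sp^2)\le\frac{4\pi}{\min\Psi},\qquad
E(f)\le4\pi,\qquad \int_{\Sp^2}K_g^-\,d\mu_g\le4\pi-2\delta .
\]
\end{lem}

\begin{proof}
By \eqref{eq:gauss} and \eqref{eq:Psi} we have $K_g^+\le\frac14|H|^2+2\Psi_f$. Hence
\[
4\pi+\int K_g^-\,d\mu_g=\int K_g^+\,d\mu_g\le F(f)+\int\Psi_f\,d\mu_g\le2F(f).
\]
This gives the last claim and $\delta\le\int\Psi_f\,d\mu_g\le4\pi$, which yields the area bounds.
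Finally $E(f)\le2F(f)-4\pi$ by \eqref{eq:GB}.
\end{proof}

As in \cite{KMS}, the inequality $m<4\pi$ will come from small geodesic spheres $S_\rho(x)$.

\begin{lem}\label{lem:spheres}
Let $\overline\Psi(x)$ be the mean of $\Psi(v^\perp)$ over the unit vectors $v\in T_xM$. Then
\[
F(S_\rho(x))=4\pi+4\pi\Big(\overline\Psi(x)-\frac16R^M(x)\Big)\rho^2+O(\rho^3)
\quad\text{as }\rho\searrow0 .
\]
\end{lem}

\begin{proof}
In geodesic polar coordinates the area element of $S_\rho(x)$ is $J\,dv$, where
\[
J=\rho^2\Big(1-\frac16\Ric(v,v)\rho^2+O(\rho^3)\Big),\qquad
|H|=\partial_\rho\log J=\frac2\rho-\frac13\Ric(v,v)\rho+O(\rho^2).
\]
Thus $(\frac14|H|^2+\Psi_f)J=1+\big(\Psi(v^\perp)-\frac12\Ric(v,v)\big)\rho^2+O(\rho^3)$.
The mean of $\Ric(v,v)$ is $R^M(x)/3$.
\end{proof}

The next lemma is where the dimension of $M$ matters.

\begin{lem}\label{lem:disc}
Every smooth immersion $f:\Sigma\to M$ of a closed disc $\Sigma$ satisfies
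\[
\dist\Big(\int_\Sigma K_g\,d\mu_g,\,4\pi\Z\Big)\le C(M)\,\ell^2,
\qquad\text{where }\ell=\int_{\partial\Sigma}(1+|A|)\,ds_g .
\]
\end{lem}

\begin{proof}
Lifting $f$ to the orientation cover, we may assume that $M$ is oriented. Let $SM$ be the unit
tangent bundle with the Sasaki metric, and let $V\to SM$ be the oriented plane bundle with fibre
$v^\perp\subset T_xM$ over $(x,v)$. Orthogonal projection of the Levi-Civita connection defines a
metric connection on $V$. Its curvature is a smooth closed $2$-form $\Omega$ on $SM$.

Let $\nu$ be a unit normal along $f$, and let $G=(f,\nu):\Sigma\to SM$ be the Gau{\ss} lift.
Then $df$ identifies $T\Sigma$, with the Levi-Civita connection of $g$, with $G^*V$. For the
induced orientation of $\Sigma$ we therefore have
\[
G^*\Omega=K_g\,d\mu_g .
\]
By Stiefel's theorem $M$ has a global orthonormal frame. This frame identifies $SM$ with
$M\times\Sp^2$, and $V$ with the pullback of $T\Sp^2$ under the second projection. So $\Omega$
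differs from the pullback of the area form of $\Sp^2$ by an exact form. Consequently the integral
of $\Omega$ over any Lipschitz map $\Sp^2\to SM$ lies in $4\pi\Z$.

The loop $G|_{\partial\Sigma}$ has length at most $\ell$. If $\ell\le\ell_0(M)$, with $\ell_0$
small, we take the cone over this loop in normal coordinates of $SM$ centred at one of its points.
The cone is a Lipschitz disc of area at most $C\ell^2$, and together with $G$ it forms a sphere.
As $\Omega$ is bounded, the claim follows. If $\ell>\ell_0$, the claim holds because its left
side is at most $2\pi$.
\end{proof}

We now prove the main estimate. Let $g_0$ be the round metric on $\Sp^2\subset\R^3$.

\begin{pro}\label{pro:factor}
Let $\Lambda,\delta>0$, and suppose that $f\in[\Sp^2,M]$ satisfies
\[
\int_{\Sp^2}(1+|A|^2)\,d\mu_g\le\Lambda,\qquad\int_{\Sp^2}K_g^-\,d\mu_g\le4\pi-2\delta .
\]
After composing $f$ with a diffeomorphism of $\Sp^2$, we have $g=e^{2u}g_0$ with
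\[
\max u-\min u\le C(M,\Lambda,\delta).
\]
\end{pro}

\begin{proof}
By uniformization we may assume $g=e^{2u}g_0$. Let $\overline u$ be the $g_0$-mean of $u$.

\smallskip\noindent
{\it Step 1. In every conformal parametrization, and for every $p\in\Sp^2$,}
\begin{equation}\label{eq:poles}
\big|\min\{u(p),u(-p)\}-\overline u\big|\le C_1=C_1(M,\Lambda,\delta).
\end{equation}
Choose coordinates $(t,\theta)\in\R\times\Sp^1$ on $\Sp^2\setminus\{p,-p\}$ with
$g_0=(dt^2+d\theta^2)/\cosh^2t$, where $p$ corresponds to $t=-\infty$. Let $\Sigma_t$ be the
closed cap around $p$ bounded by the circle $\{t\}\times\Sp^1$, and put
\[
v(t)=\frac1{2\pi}\int_0^{2\pi}u(t,\theta)\,d\theta,\qquad\Theta(t)=\int_{\Sigma_t}K_g\,d\mu_g .
\]
Integrating $\Delta_{g_0}u=1-K_ge^{2u}$ over $\Sigma_t$ gives
\begin{equation}\label{eq:ode}
v'(t)=1+\tanh t-\frac{\Theta(t)}{2\pi}.
\end{equation}
With $\sigma=e^u/\cosh t$ we have $ds_g=\sigma\,d\theta$ on $\partial\Sigma_t$ and
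$d\mu_g=\sigma^2\,dt\,d\theta$. So Lemma \ref{lem:disc} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:L1}
\int_\R\dist(\Theta(t),4\pi\Z)\,dt\le C\int_\R\int_0^{2\pi}(1+|A|)^2\sigma^2\,d\theta\,dt\le C\Lambda .
\end{equation}

The continuous function $\Theta$ runs from $\Theta(-\infty)=0$ to $\Theta(\infty)=4\pi$. By the
bound on $K_g^-$, it never drops by more than $4\pi-2\delta$. Let $\tau$ be the first time at which
$\Theta=4\pi-\delta$. Then
\[
-4\pi+2\delta\le\Theta\le4\pi-\delta\ \text{ for }t\le\tau,\qquad
\delta\le\Theta\le8\pi-2\delta\ \text{ for }t>\tau .
\]
In both cases $|\Theta-4\pi\chi_{\{t>\tau\}}|\le4\pi-\delta$. Any real number $a$ with
$|a|\le4\pi-\delta$ satisfies $|a|\le\frac{4\pi}\delta\dist(a,4\pi\Z)$. Hence \eqref{eq:L1} bounds
the $L^1$ norm of $\Theta-4\pi\chi_{\{t>\tau\}}$. Since $1+\tanh t-2\chi_{\{t>0\}}$ is integrable,
\eqref{eq:ode} gives
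\[
\int_\R\big|v'-2(\chi_{\{t>0\}}-\chi_{\{t>\tau\}})\big|\,dt\le C_0=C_0(M,\Lambda,\delta).
\]
If $\tau\ge0$, we set $q=p$ and integrate from $-\infty$ to get
$|v(t)-u(q)-2\min\{t^+,\tau\}|\le C_0$. If $\tau<0$, we set $q=-p$ and integrate from $+\infty$ to
get $|v(t)-u(q)-2\min\{t^-,|\tau|\}|\le C_0$. Either way,
\[
u(q)-C_0\le v(t)\le u(q)+C_0+2|t|\quad\text{for all }t\in\R .
\]
Letting $t\to\pm\infty$ in the first inequality shows $u(q)-C_0\le\min\{u(p),u(-p)\}\le u(q)$.
Integrating both inequalities against the probability measure $dt/(2\cosh^2t)$ shows
$|\overline u-u(q)|\le C_0+2\log2$. This proves \eqref{eq:poles}.

\smallskip\noindent
{\it Step 2. Choice of the parametrization.} Consider on $\Sp^2\times\Sp^2$ the function
\[
\Phi(p,q)=e^{u(p)+u(q)}|p-q|^2 .
\]
If $f$ is composed with a M\"obius transformation $\phi$, where $\phi^*g_0=|\phi'|^2g_0$, then $u$
becomes $u\circ\phi+\log|\phi'|$. Because $|\phi(p)-\phi(q)|^2=|\phi'(p)||\phi'(q)||p-q|^2$, the
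function $\Phi$ becomes $\Phi(\phi(\cdot),\phi(\cdot))$. The maximum of $\Phi$ is attained at two
distinct points, so we can arrange that it is attained at an antipodal pair $(p_0,-p_0)$. A
translation in the coordinate $t$ belonging to $p_0$ fixes this pair and changes $u(p_0)$ and
$u(-p_0)$ by arbitrary opposite amounts. Thus we can also arrange $u(p_0)=u(-p_0)=:c$.
Maximality now says that
\[
u(p)+u(-p)\le2c\quad\text{for all }p\in\Sp^2 .
\]
By \eqref{eq:poles} at $p_0$ we have $\overline u\ge c-C_1$. By \eqref{eq:poles} at an arbitrary
point $p$ we then have $u(p)\ge c-2C_1$. Finally $u(p)\le2c-u(-p)\le c+2C_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:E}}

We prove the following statement and specialize it at the end of the section.

\begin{pro}\label{pro:main}
If \eqref{eq:Psi} holds and $m<4\pi$, then $F(f)=m$ for some $f\in[\Sp^2,M]$.
\end{pro}

Let $\mathcal I$ be the class of immersions $\Sp^2\to M$ of class $C^1\cap W^{2,2}$. Each of them
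is a limit in $C^1\cap W^{2,2}$ of smooth immersions: embed $M$ in a Euclidean space, mollify,
and project back to $M$. The functional $F$ is continuous under this convergence, so
\begin{equation}\label{eq:inf}
F\ge m\quad\text{on }\mathcal I .
\end{equation}

Choose $\delta>0$ and $f_k\in[\Sp^2,M]$ with $F(f_k)=m+\ve_k\le4\pi-\delta$ and $\ve_k\to0$. By
Lemma \ref{lem:basic} and Proposition \ref{pro:factor} we may assume that $f_k^*h=e^{2u_k}g_0$,
with uniformly bounded oscillation of $u_k$. The two area bounds in Lemma \ref{lem:basic} then give
\begin{equation}\label{eq:uk}
|u_k|\le C\quad\text{on }\Sp^2 .
\end{equation}
In particular the $f_k$ are uniformly Lipschitz, and a subsequence converges uniformly to a map
$f:\Sp^2\to M$.

Write $B_r(x)$ for discs in $\R^2$, and $B_r=B_r(0)$. Each point of $\Sp^2$ is the centre of a
conformal coordinate disc $\overline B_2$ whose image under $f$ lies in a chart of $M$. We take
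this chart to have range $\R^3$. Finitely many of the smaller discs $B_{1/2}$ cover $\Sp^2$, and we
work in any one of these pairs of charts. Constants may depend on the charts but not on $k$.
For large $k$, the maps $f_k:\overline B_2\to\R^3$ are uniformly bounded, and $f_k^*h=\lambda_k^2\,dx^2$
with $C^{-1}\le\lambda_k\le C$ by \eqref{eq:uk}. Hence $(f_k,Df_k)$ takes values in a fixed
compact subset of the open set
\[
\mathcal U=\{(y,\xi)\in\R^3\times\R^{3\times2}:\operatorname{rank}\xi=2\}.
\]

For any immersion $w$ in these coordinates, with normal projection $\Pi$, we have
\begin{equation}\label{eq:H}
H=\Pi\,g^{ij}\big(\partial_{ij}w+\Gamma(w)(\partial_iw,\partial_jw)\big),
\end{equation}
where $\Gamma$ denotes the Christoffel symbols of $h$ and repeated indices are summed. So the
contribution of a set $U$ to $F(w)$ has the form
\[
F(w;U)=\int_UL(w,Dw,D^2w)\,dx,
\]
where $L$ is a quadratic polynomial in $D^2w$ whose coefficients are smooth on $\mathcal U$. For the
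conformal maps $f_k$ we also have
\begin{equation}\label{eq:lap}
\Delta f_k+\Gamma(f_k)(\partial_if_k,\partial_if_k)=\lambda_k^2H_k .
\end{equation}
Since $\Psi>0$, this implies
\begin{equation}\label{eq:coercive}
\int_U|\Delta f_k|^2\,dx\le C\big(F(f_k;U)+|U|\big)\quad\text{for open }U\subset B_2 .
\end{equation}

By \eqref{eq:coercive} and the interior $L^2$ estimate, $f_k$ is bounded in $W^{2,2}(B_1)$. Passing
to a subsequence, we get $f_k\rightharpoonup f$ in $W^{2,2}(B_1)$ and $Df_k\to Df$ almost everywhere.
Thus $f^*h=\lambda^2dx^2$ with $C^{-1}\le\lambda\le C$ almost everywhere. The coefficients in
\eqref{eq:H} are bounded and converge almost everywhere, so $H_k\rightharpoonup H$ in $L^2(B_1)$,
and \eqref{eq:lap} holds for $f$ as well. The curvature term in $F(f_k)$ has density
$\frac14|\lambda_kh(f_k)^{1/2}H_k|^2$, and the vector inside the norm converges weakly in $L^2$.
The term containing $\Psi$ converges by dominated convergence. Using a partition of unity, we conclude that
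\begin{equation}\label{eq:lsc}
F(f)\le\liminf_{k\to\infty}F(f_k)=m .
\end{equation}
It remains to show that $f$ is smooth. We begin with a decay estimate, for which no smallness
assumption is needed.

\begin{lem}\label{lem:decay}
There are $\alpha\in(0,1)$ and $C<\infty$ such that
\[
\int_{B_r(x)}|D^2f|^2\le Cr^\alpha\quad\text{for all }x\in B_{1/2}\text{ and }0<r\le\tfrac12 .
\]
\end{lem}

\begin{proof}
We first show that for $r\le\frac14$, with $C$ independent of $x$, $r$ and $k$,
\begin{equation}\label{eq:hole}
\int_{B_r(x)}|D^2f_k|^2\le C\,(a+r^2+\ve_k),\qquad\text{where }
a=\int_{B_{2r}(x)\setminus B_r(x)}|D^2f_k|^2 .
\end{equation}
The left side is uniformly bounded, so it is enough to do this when $a\le a_0$, for a small
constant $a_0>0$ to be fixed. Choose $\rho\in(r,2r)$ such that the disc $B=B_\rho(x)$ satisfies
$\rho\int_{\partial B}|D^2f_k|^2\,ds\le2a$. Let $l$ be the affine Taylor polynomial of $f_k$ at a
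point of $\partial B$. Lemma \ref{lem:extension} provides $w\in C^1(\overline B)\cap W^{2,2}(B)$
which agrees with $f_k$ to first order on $\partial B$ and satisfies
\[
\|w-l\|_{C^1(\overline B)}^2+\int_B|D^2w|^2\le Ca .
\]
The matrix $Dl$ belongs to a fixed compact set of matrices of rank two. Hence, for $a_0$ small,
$(w,Dw)$ takes values in a fixed compact subset of $\mathcal U$. Replacing $f_k$ by $w$ on $B$
therefore produces a member of $\mathcal I$, and \eqref{eq:inf} gives
\[
F(f_k;B)\le F(w;B)+\ve_k\le C\int_B(1+|D^2w|^2)+\ve_k\le C(a+r^2)+\ve_k .
\]
Since $f_k-w\in W^{2,2}_0(B)$, we have $\|D^2(f_k-w)\|_{L^2(B)}=\|\Delta(f_k-w)\|_{L^2(B)}$.
It follows that
\[
\int_B|D^2f_k|^2\le C\int_B|\Delta f_k|^2+C\int_B|D^2w|^2 ,
\]
and \eqref{eq:coercive} yields \eqref{eq:hole}.

Now put $\omega(r)=\limsup_k\int_{B_r(x)}|D^2f_k|^2$. Adding $C\int_{B_r(x)}|D^2f_k|^2$ to both sides
of \eqref{eq:hole} and letting $k\to\infty$, we find
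\[
\omega(r)\le\vartheta\,\omega(2r)+r^2,\qquad\vartheta=\frac C{C+1}<1 .
\]
Choose $\alpha\in(0,1)$ with $2^\alpha\vartheta<1$. The function $\varphi(r)=r^{-\alpha}\omega(r)$ is
bounded on $[\frac14,\frac12]$ and satisfies $\varphi(r)\le2^\alpha\vartheta\,\varphi(2r)+1$ for
$r\le\frac14$. So it is bounded on $(0,\frac12]$, uniformly in $x$. The lemma follows by weak lower
semicontinuity.
\end{proof}

By Morrey's lemma, $f\in C^{1,\alpha/2}_{\rm loc}(B_{1/2})$. Since $\lambda\ge C^{-1}$, the map $f$
is an immersion, and so $f\in\mathcal I$. By \eqref{eq:inf} and \eqref{eq:lsc} it minimizes $F$ in
$\mathcal I$, with $F(f)=m$. The next lemma completes the proof of Proposition \ref{pro:main}.

\begin{lem}\label{lem:smooth}
The map $f$ is smooth.
\end{lem}

\begin{proof}
For $\phi\in C_c^\infty(B_{1/2},\R^3)$ and small $|s|$, the map $f+s\phi$ belongs to $\mathcal I$.
So the derivative of $F(f+s\phi)$ vanishes at $s=0$. By \eqref{eq:H}, the part of this derivative
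which contains $D^2\phi$ is
\[
\frac12\int h\big(H,\Pi\,g^{ij}\partial_{ij}\phi\big)\sqrt{\det g}\,dx=\frac12\int h(H,\Delta\phi)\,dx,
\]
because $H$ is normal and $f$ is conformal. Define $Y=h(f)H\in L^2(B_{1/2},\R^3)$, regarding $h$
as a matrix. Together with \eqref{eq:lap}, we obtain in the sense of distributions on $B_{1/2}$
\begin{align}
\Delta Y&=\partial_1Q_1+\partial_2Q_2+Q_0,\label{eq:Y}\\
\Delta f&=\lambda^2h(f)^{-1}Y-\Gamma(f)(\partial_if,\partial_if).\label{eq:f}
\end{align}
Here $Q_0=-2\,\partial L/\partial y$ and $Q_i=2\,\partial L/\partial\xi_i$ are polynomials of degree
at most two in $D^2f$. Their coefficients, and also $\lambda^2$, are smooth functions of $(f,Df)$.

By Lemma \ref{lem:decay} we have $\int_{B_r(x)\cap B_{1/2}}|Q_i|\le Cr^\alpha$ for $i=0,1,2$ and all
discs $B_r(x)$. Lemma \ref{lem:potential} then gives $Y\in L^{2+\alpha}_{\rm loc}$.

Suppose that $Y\in L^p_{\rm loc}$ with $p\ge2+\alpha$. Then $f\in W^{2,p}_{\rm loc}$ by \eqref{eq:f},
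hence $Q_i\in L^{p/2}_{\rm loc}$, and hence $Y\in W^{1,p/2}_{\rm loc}$ by \eqref{eq:Y}. If $p<4$, the
Sobolev embedding improves the exponent $p$ by the factor $\frac2{4-p}\ge\frac2{2-\alpha}>1$. If
$p=4$, it gives every finite exponent. After finitely many steps we reach $p>4$, and then
$Y\in C^{0,\gamma}_{\rm loc}$ for some $\gamma\in(0,\frac\alpha2]$.

Finally, suppose that $Y\in C^{j,\gamma}_{\rm loc}$ and $f\in C^{j+1,\gamma}_{\rm loc}$, as we know
for $j=0$. Then $f\in C^{j+2,\gamma}_{\rm loc}$ by \eqref{eq:f}, hence $Q_i\in C^{j,\gamma}_{\rm loc}$,
and hence $Y\in C^{j+1,\gamma}_{\rm loc}$ by \eqref{eq:Y}. By induction $f$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Take $\Psi=\frac12K^M$, which satisfies \eqref{eq:Psi}. The mean of the sectional curvatures at $x$
is $R^M(x)/6>0$, so $\overline\Psi(x)=R^M(x)/12$. Lemma \ref{lem:spheres} gives
\[
F(S_\rho(x))=4\pi-\frac\pi3R^M(x)\rho^2+O(\rho^3),
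\]
and therefore $m<4\pi$. By Proposition \ref{pro:main} there is a smooth immersion which minimizes
$F$. It also minimizes $E=2F-4\pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:W1}}

Take $\Psi=1$, so that $F=W_1$. Condition \eqref{eq:Psi} is then the hypothesis $K^M\le2$. By
Lemma \ref{lem:spheres},
\[
W_1(S_\rho(\overline x))=4\pi-\frac{2\pi}3\big(R^M(\overline x)-6\big)\rho^2+O(\rho^3),
\]
which is less than $4\pi$ for small $\rho$. Proposition \ref{pro:main} gives a smooth minimizer. \qed

\section{Appendix}

\subsection{Two lemmas in the plane}

The first lemma plays the role of the biharmonic extension in \cite{Si}.

\begin{lem}\label{lem:extension}
Let $B\subset\R^2$ be a disc of radius $\rho\le1$, let $z$ be a smooth $\R^3$-valued map near
$\partial B$, and let $l$ be its affine Taylor polynomial at a point of $\partial B$. There is
$w\in C^1(\overline B)\cap W^{2,2}(B)$ with $w=z$ and $Dw=Dz$ on $\partial B$ such that, for a
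universal constant $C$,
\[
\|w-l\|^2_{C^1(\overline B)}+\int_B|D^2w|^2\le C\rho\int_{\partial B}|D^2z|^2\,ds .
\]
\end{lem}

\begin{proof}
After subtracting $l$, translating, and replacing $z$ by $\rho^{-1}z(\rho\,\cdot)$, we may assume
$l=0$ and $B=B_1$. Put $b=\|D^2z\|_{L^2(\partial B)}$. Integration along the circle gives
$|z|+|Dz|\le Cb$ on $\partial B$. Hence
\[
\|z\|_{H^2(\partial B)}+\|\partial_rz\|_{H^1(\partial B)}\le Cb .
\]
By the trace theorem there is $w$ with the same boundary values and normal derivative as $z$, and
with $\|w\|_{H^{5/2}(B)}\le Cb$. The space $H^{5/2}(B)$ embeds into $C^1(\overline B)\cap W^{2,2}(B)$.
\end{proof}

The second lemma is an elementary case of Adams' estimate for Riesz potentials \cite{Ad}.

\begin{lem}\label{lem:potential}
Let $B=B_{1/2}$ and $0<\alpha<1$. Suppose that $Y,Q_0,Q_1,Q_2\in L^1(B)$ satisfy
$\Delta Y=\partial_1Q_1+\partial_2Q_2+Q_0$. Let $\beta=\sum_i|Q_i|$, extended by zero, and suppose that
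$\int_{B_r(x)}\beta\le Cr^\alpha$ for all discs $B_r(x)$. Then $Y\in L^{2+\alpha}_{\rm loc}(B)$.
\end{lem}

\begin{proof}
Extend the $Q_i$ by zero, and put $Z=\partial_1N*Q_1+\partial_2N*Q_2+N*Q_0$, where
$N(x)=\frac1{2\pi}\log|x|$. Then $Y-Z$ is harmonic in $B$, hence smooth. For $x\in B$ we have
\[
|Z(x)|\le C\int\frac{\beta(y)}{|x-y|}\,dy\le C\sum_{j\ge0}2^j\beta_j(x),
\qquad\text{where }\beta_j(x)=\int_{B_{2^{-j}}(x)}\beta .
\]
By Fubini's theorem $\|\beta_j\|_{L^1}\le C4^{-j}$, and by assumption
$\|\beta_j\|_{L^\infty}\le C2^{-j\alpha}$. For $p=2+\alpha$ this gives
\[
\|2^j\beta_j\|_{L^p}^p\le C\,2^{j(p-2-\alpha(p-1))}=C\,2^{-j\alpha^2}.
\]
So the series converges in $L^p$.
\end{proof}

\subsection{Classical results used}

Besides the Gau{\ss}--Bonnet theorem, the Sobolev and Rellich embeddings, and the expansion of the
volume element in normal coordinates, we have used the following facts.

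\begin{itemize}
\item[(i)] {\it Uniformization.} Every smooth metric on $\Sp^2$ is the pullback, under a
diffeomorphism, of a smooth metric $e^{2u}g_0$.
\item[(ii)] {\it Topology} \cite[Problem 12-B and Appendix C]{MiS}. A closed orientable
$3$-manifold is parallelizable (Stiefel). The curvature forms of two metric connections on an
oriented Euclidean plane bundle differ by an exact form.
\item[(iii)] {\it Trace theorem} \cite[Chapter 1, Theorem 9.4]{LM}. The map
$w\mapsto(w,\partial_rw)|_{\partial B_1}$ from $H^{5/2}(B_1)$ to
$H^2(\partial B_1)\times H^1(\partial B_1)$ has a bounded right inverse.
\item[(iv)] {\it Morrey's lemma} \cite[Theorem 7.19]{GT}. If $z$ is a $W^{1,2}$ function on a plane
domain and $\int_{B_r(x)}|Dz|^2\le Cr^\alpha$ for all discs in the domain, where $0<\alpha<1$, then
$z\in C^{0,\alpha/2}_{\rm loc}$.
\item[(v)] {\it Interior estimates for the Laplacian} \cite[Chapters 4 and 9]{GT}. Let
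$z\in L^1_{\rm loc}$ solve $\Delta z=\partial_1Q_1+\partial_2Q_2+Q_0$. If all $Q_i\in L^q_{\rm loc}$
with $1<q<\infty$, then $z\in W^{1,q}_{\rm loc}$. If all $Q_i\in C^{j,\gamma}_{\rm loc}$ with
$j\ge0$ and $0<\gamma<1$, then $z\in C^{j+1,\gamma}_{\rm loc}$. When $Q_1=Q_2=0$, one more
derivative is gained in both cases. The corresponding interior norm estimates hold.
\end{itemize}

\end{document}
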